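\documentclass[10pt]{amsart}
\usepackage{amssymb,amsthm,amsmath}
\usepackage[left=1.5in,top=1.2in,right=1.5in,bottom=1.2in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{\bf Theorem}[section]
\newtheorem{corollary}[theorem]{\bf Corollary}
\newtheorem{lemma}[theorem]{\bf Lemma}
\newtheorem{proposition}[theorem]{\bf Proposition}
\newtheorem{remark}[theorem]{\bf Remark}
\numberwithin{equation}{section}

\newcommand{\ddb}{i\partial\bar\partial}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title[Products of harmonic forms]{Products of harmonic forms on Calabi--Yau manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X$ be a compact K\"ahler manifold with $c_1(X)=0$, equipped with an arbitrary K\"ahler metric. We prove that a closed real $(1,1)$-form with constant eigenvalues is parallel. This settles a question of Huybrechts: when $X$ is simply connected, the top powers of all harmonic $(1,1)$-forms are harmonic if and only if $X$ is a K\"ahler product of manifolds with $h^{1,1}=1$. The proof studies the null foliation of a closed semipositive form of constant rank, which we show to be holomorphic whenever $-K_X$ is nef. As an application, every geometrically formal K\"ahler metric on a Fano manifold is a product of metrics on Fano manifolds of Picard number one.
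\end{abstract}

\maketitle

\section{Introduction}

Let $X$ be a compact connected K\"ahler manifold of dimension $n$ and $\mu$ a smooth volume form. By Yau's theorem \cite{Yau}, each K\"ahler class contains exactly one K\"ahler form whose top power is a constant multiple of $\mu$. These forms give a copy $\widetilde{\mathcal K}_\mu$ of the K\"ahler cone inside the space of closed $(1,1)$-forms. When $c_1(X)=0$ and $\mu$ is the Calabi--Yau volume form, it is the set of all Ricci-flat K\"ahler forms. The tangent space of $\widetilde{\mathcal K}_\mu$ at $\omega$ is the space $\mathcal H^{1,1}(\omega)$ of real $\omega$-harmonic $(1,1)$-forms. We call $\omega$ \textbf{a linear K\"ahler metric} if $\gamma^n$ is harmonic for every $\gamma\in\mathcal H^{1,1}(\omega)$. For example, flat metrics on tori and invariant metrics on rational homogeneous spaces are linear, and so is every K\"ahler metric when $h^{1,1}(X)=1$.

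\begin{remark}\label{constant}
The quotient $(\gamma+t\omega)^n/\omega^n$ equals $\prod_j(\lambda_j+t)$, where the $\lambda_j$ are the eigenvalues of $\gamma$ with respect to $\omega$. Hence $\omega$ is linear if and only if every element of $\mathcal H^{1,1}(\omega)$ has constant eigenvalues.
\end{remark}

This condition was studied by Huybrechts. His first result explains the terminology.

\begin{theorem}\rm(\textbf{Huybrechts, \cite[Propositions 2.1 and 2.3]{Huy}})
Let $\mu=\omega^n$. Then $\omega$ is linear if and only if $\widetilde{\mathcal K}_\mu$ spans a vector space of dimension $h^{1,1}(X)$, and if and only if $\mathcal H^{1,1}(\omega')$ is independent of $\omega'\in\widetilde{\mathcal K}_\mu$.
\end{theorem}

\begin{theorem}\label{huy2}\rm(\textbf{Huybrechts, \cite[Proposition 3.2 and Corollary 4.2]{Huy}})
If $X$ has a linear K\"ahler metric, then its K\"ahler cone is a connected component of $\{a\in H^{1,1}(X,\R):a^n>0\}$. No Ricci-flat K\"ahler metric on a K3 surface is linear.
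\end{theorem}

Huybrechts expected the second statement to extend to hyperk\"ahler manifolds, and he asked for a simply connected Calabi--Yau manifold on which $\mathcal H^{1,1}(\omega)$ does not depend on the K\"ahler class \cite[Sections 5 and 6]{Huy}. Manifolds with $h^{1,1}=1$ and their products are trivial examples, so the question is whether there are others. Theorem \ref{huy2} gives an obstruction when some nef class of positive volume is not K\"ahler. It says nothing when the volume vanishes on the whole boundary of the K\"ahler cone. On the differential geometric side, Sekigawa's theorem \cite{Sek} shows that for a Ricci-flat metric a closed $(1,1)$-form with exactly two distinct constant eigenvalues is parallel (see also \cite{ADM}).

A stronger condition is \textbf{geometric formality} in the sense of Kotschick \cite{Kot}, which requires all products of harmonic forms to be harmonic. Nagy \cite{Nagy} proved that the harmonic $2$-forms of a geometrically formal K\"ahler metric have constant eigenvalues and a global spectral decomposition. He also showed that locally irreducible hyperk\"ahler metrics in real dimension eight are not geometrically formal. Semipositive harmonic forms of constant rank, with their real null foliations, appear again in the recent work \cite{BC} on Bott--Chern formality.

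In this article we answer Huybrechts' question in every dimension and for every volume form: there are only the trivial examples. We also show that geometric formality forces all harmonic $(1,1)$-forms to be parallel as soon as $-K_X$ is nef.

Our starting point is the following. If $\gamma$ is closed with constant eigenvalues and $\lambda$ is the smallest one, then $\alpha=\gamma-\lambda\omega$ is a closed semipositive form of constant rank. Its kernel $V$ is tangent to a smooth foliation with complex leaves, and we want the sequence
\[0\longrightarrow V\longrightarrow T(X)\longrightarrow T(X)/V\longrightarrow 0\]
to be holomorphic and to split orthogonally. To prove holomorphicity, we solve a Monge--Amp\`ere equation on all leaves at once and apply a Schwarz lemma. The foliation is then Riemannian, and a spectral sequence argument shows that its leaves are compact when $X$ is simply connected. Periods along the leaves produce a holomorphic form with kernel $V$, which gives $c_1(V)=0$. Finally an integral formula shows that $V$ is parallel for the given metric.

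\section{Statement of main results}

All manifolds are connected, and Chern classes are taken in real cohomology. Our answer to Huybrechts' question is

\begin{theorem}\label{main}
Let $X$ be a simply connected compact K\"ahler manifold with $c_1(X)=0$. A K\"ahler metric $\omega$ on $X$ is linear if and only if $(X,\omega)$ is a product of K\"ahler manifolds $(X_j,\omega_j)$ with $h^{1,1}(X_j)=1$.
\end{theorem}

In particular there is no linear K\"ahler metric on an irreducible Calabi--Yau manifold with $h^{1,1}\geq2$, or on an irreducible hyperk\"ahler manifold with $b_2\geq4$. Theorem \ref{main} follows from a statement about a single form, which needs no assumption on the fundamental group.

\begin{theorem}\label{parallel}
Let $(X,\omega)$ be a compact K\"ahler manifold with $c_1(X)=0$. Then every closed real $(1,1)$-form with constant eigenvalues with respect to $\omega$ is parallel.
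\end{theorem}

\begin{corollary}\label{collinear}
Let $X$ be as in Theorem \ref{main}, and suppose that it is not biholomorphic to a nontrivial product. For any volume form $\mu$, a two-dimensional vector space of real $(1,1)$-forms contains at most $n$ pairwise non-proportional elements of $\widetilde{\mathcal K}_\mu$.
\end{corollary}

The first steps of the proof work in greater generality.

\begin{theorem}\label{holomorphic}
Let $X$ be a compact K\"ahler manifold with $-K_X$ nef, and $\alpha$ a smooth closed semipositive $(1,1)$-form of constant rank. Then $\ker\alpha$ defines a holomorphic foliation. If $\pi_1(X)$ is finite, all its leaves are compact.
\end{theorem}

\begin{theorem}\label{formal}
Let $(X,\omega)$ be a geometrically formal compact K\"ahler manifold with $-K_X$ nef. Then every harmonic $(1,1)$-form is parallel. If $X$ is simply connected, for instance Fano, then $(X,\omega)$ is a product of K\"ahler manifolds with $h^{1,1}=1$.
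\end{theorem}

\begin{remark}
Theorem \ref{parallel} does not extend to Fano manifolds, as one sees from flag manifolds of simple groups with $b_2\geq2$. We do not classify linear metrics on Fano manifolds. Theorem \ref{holomorphic} fails without an assumption on $K_X$. On a non-isotrivial polarized abelian scheme over a compact curve, the Betti form is semipositive of constant rank and its null foliation is not holomorphic.
\end{remark}

\section{Preliminaries}

\subsection{Monge--Amp\`ere foliations}\label{MA}

Let $\alpha$ be a smooth closed semipositive $(1,1)$-form of constant rank $r$ on $X$. We assume $0<r<n$, the other cases being trivial, and put $m=n-r$. Let $V$ be the kernel of $\alpha$ in the holomorphic tangent bundle $T(X)$, and let $Q=T(X)/V$. Since $d\alpha=0$, the real kernel of $\alpha$ is involutive. It defines a smooth foliation $\F$ whose leaves are complex submanifolds of dimension $m$ (cf.\ \cite{BK}). Along a leaf, $Q$ is the holomorphic normal bundle, and $\alpha$ is a Hermitian metric on it. We denote by $\eta$ the curvature form of $\det Q^*$ along the leaves for this metric.

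Let $\mathfrak H$ be the Siegel space of symmetric complex $r\times r$ matrices $Z$ with $\im Z>0$. Its invariant K\"ahler metric $\omega_{\mathfrak H}=-\ddb\log\det\im Z$ has nonpositive bisectional curvature. The next lemma is a form of the relation between the twist of a Monge--Amp\`ere foliation and the curvature of its normal bundle, due to Bedford--Burns \cite{BB} and Burns \cite{Bur}, who combined it with the Ahlfors lemma. We include a proof.

\begin{lemma}\label{siegel}
Locally there is a smooth map $Z$ from $X$ to $\mathfrak H$, holomorphic on each leaf, such that $\eta=Z^*\omega_{\mathfrak H}$ along the leaves. In particular $\eta\geq0$. If $\eta\equiv0$, then $\F$ is holomorphic, and $\alpha$ is locally the pullback of a K\"ahler form on the local leaf space.
\end{lemma}

\begin{proof}
Locally $\F$ is given by a smooth submersion $\pi:U\to B$ with connected fibres, and $\alpha=\pi^*\alpha_B$ for a symplectic form $\alpha_B$. Choose Darboux coordinates, so that $\alpha_B=\sum dx_i\wedge dy_i$. For $p\in U$, the complex structure of $Q_p$ induces a complex structure on $T_{\pi(p)}B$ compatible with $\alpha_B$. Its $(1,0)$-covectors have a unique basis of the form
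\[\theta_i=dx_i+\sum_jZ_{ij}(p)\,dy_j,\qquad Z(p)\in\mathfrak H,\]
and the Gram matrix of this basis is $2\im Z(p)$.

Let $h_1,\dots,h_r$ be local holomorphic defining functions of a fibre $L$ of $\pi$. Let $Y$ be a smooth lift to $U$ of a coordinate vector field of $B$, and $v$ a smooth section of $V$. We have $\bar vh_i\equiv0$, and $[\bar v,Y]$ is tangent to the fibres of $\pi$. Hence on $L$
\[\bar v(Yh_i)=Y(\bar vh_i)+[\bar v,Y]h_i=0.\]
Thus along $L$ we can write $dh=A\,dx+A'\,dy$ with holomorphic matrices $A,A'$. As the $dh_i$ and the $\theta_i$ are bases of the same space, $A$ is invertible, $\theta=A^{-1}dh$ and $Z=A^{-1}A'$. So $Z|_L$ is holomorphic and $\theta$ is a holomorphic frame of $Q^*|_L$. This gives $\eta=-\ddb\log\det\im Z$ on $L$.

If $\eta\equiv0$, then $Z$ is constant on the fibres of $\pi$. It therefore defines an almost complex structure on $B$ for which $d\pi$ is complex linear. The Nijenhuis tensors of $U$ and $B$ are $\pi$-related, so this structure is integrable. Then $\pi$ is holomorphic and $\alpha_B$ is K\"ahler.
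\end{proof}

\subsection{The Monge--Amp\`ere equation on complete manifolds}

A complete K\"ahler manifold $(L,\omega)$ of dimension $m$ has \emph{bounded geometry} if there are constants $c_0,c_1,\dots$ with the following property. Every point of $L$ is the image of the origin under a local biholomorphism from the unit ball, for which the pullback of $\omega$ is at least $c_0^{-1}$ times the Euclidean metric and has $C^k$-norm at most $c_k$ for all $k$. A smooth function is \emph{$C^\infty$-bounded} if it and each of its covariant derivatives are bounded.

\begin{theorem}[Cheng--Yau {\cite[Section 4]{CY}}, see also \cite{WY}]\label{chengyau}
Let $(L,\omega)$ have bounded geometry, let $F$ be a $C^\infty$-bounded real function and let $\varepsilon>0$. There is a unique $C^\infty$-bounded real function $u$ such that
\[\omega+\ddb u>0,\qquad(\omega+\ddb u)^m=e^{\varepsilon u+F}\omega^m.\]
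The bounds for $u$ and its derivatives depend only on $m$, $\varepsilon$, the constants $c_k$ and the bounds for $F$ and its derivatives.
\end{theorem}

The last sentence records the a priori estimates in the proof. One has $|u|\leq\sup|F|/\varepsilon$, the Laplacian estimate uses in addition only a curvature bound and a $C^2$-bound for $F$, and the higher order estimates are local.

\subsection{Riemannian foliations}\label{riem}

A foliation is \emph{Riemannian} if its normal bundle carries a holonomy invariant metric. We refer to \cite{Mol} and \cite[Chapter 4]{MM} for the following facts. A transversely oriented Riemannian foliation lifts to a transversely parallelizable foliation of the same dimension on the bundle of oriented orthonormal normal frames. The leaves of the lifted foliation are the holonomy coverings of the original leaves.

\begin{theorem}[Molino, Fedida]\label{molino}
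Let $P$ be a compact manifold with a transversely parallelizable foliation. The closures of the leaves are the fibres of a smooth fibre bundle $P\to W$. On each fibre $N$ the foliation is the kernel of a pointwise surjective Maurer--Cartan form with values in a Lie algebra $\mathfrak g$. The monodromy of this form is a homomorphism with dense image from $\pi_1(N)$ to the simply connected Lie group with Lie algebra $\mathfrak g$.
\end{theorem}

We also use the holonomy groupoid $\G$ of a holomorphic foliation $\F$ on $X$ (cf.\ \cite{Win}, \cite[Chapter 5]{MM}). Its points are paths in leaves, taken up to holonomy, and $s,t:\G\to X$ denote the initial point and the end point. Suppose that all leaves are compact with finite holonomy. Then $\G$ is a Hausdorff complex manifold, and by Reeb's local stability theorem $s$ is a proper holomorphic submersion. The fibre $s^{-1}(x)$ is the holonomy covering of the leaf through $x$, with covering map $t$. If $V$ and $Q$ are the tangent and normal bundles of $\F$, there are holomorphic isomorphisms
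\begin{equation}\label{groupoid}
\ker ds\cong t^*V,\qquad s^*Q\cong T(\G)/(\ker ds+\ker dt)\cong t^*Q.
\end{equation}

\section{Holomorphicity of the foliations}\label{sec-hol}

We prove the first assertion of Theorem \ref{holomorphic}, keeping the notation of Section \ref{MA}. Demailly, Peternell and Schneider \cite{DPS} obtained K\"ahler metrics of almost nonnegative Ricci curvature from the nefness of $-K_X$. We carry out their construction on the leaves, which need not be compact. Fix a K\"ahler form $\omega$ on $X$ and write $\omega_L$ for its restriction to a leaf $L$.

\begin{proposition}\label{leafmetric}
Suppose that $-K_X$ is nef and let $\varepsilon>0$. There is a real function $u$ on $X$, smooth on each leaf, such that $u$ and all its derivatives along the leaves are continuous on $X$, and on each leaf $L$
\[g:=\omega_L+\ddb u>0,\qquad\Ric(g)\geq\eta-\varepsilon g.\]
\end{proposition}

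\begin{proof}
By nefness there is $F_0\in C^\infty(X,\R)$ with $\Ric(\omega)-\ddb F_0\geq-\varepsilon\omega$. We have $\det T(X)=\det V\otimes\det Q$. The metric induced by $\omega$ on $\det T(X)$ is $e^\psi$ times the product of the metrics induced by $\omega$ on $\det V$ and by $\alpha$ on $\det Q$, where $\psi\in C^\infty(X,\R)$. Taking curvatures along a leaf gives
\[\Ric(\omega)|_L=\Ric(\omega_L)-\eta-\ddb\psi.\]
So $F=F_0+\psi$ satisfies
\begin{equation}\label{F}
\Ric(\omega_L)-\ddb F\geq\eta-\varepsilon\omega_L.
\end{equation}

Since $X$ is compact and $\F$ is smooth, the leaves are complete. In finitely many holomorphic charts of $X$ they are graphs, with uniform bounds, over balls of a fixed radius in their tangent spaces. Hence all leaves and their coverings have bounded geometry with the same constants, and the bounds for $F$ on them are uniform. By Theorem \ref{chengyau} we can solve
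\[(\omega_L+\ddb u)^m=e^{\varepsilon u+F}\omega_L^m\]
on every leaf. This defines a function $u$ on $X$ whose leafwise derivatives of each order are bounded on $X$. From \eqref{F} we get
\[\Ric(g)=\Ric(\omega_L)-\ddb F-\varepsilon\,\ddb u\geq\eta-\varepsilon g.\]

It remains to prove continuity. Let $x_j\to x$ in $X$, let $L_j$ be the leaf through $x_j$, and let $\iota:(\widetilde L,o)\to(X,x)$ be the universal covering of the leaf through $x$. Pull back $\F$ to a neighbourhood of the zero section in the normal bundle of $\widetilde L$ by the exponential map. The zero section is a leaf without holonomy, so the nearby leaves contain graphs over any given relatively compact domain $K\ni o$ in $\widetilde L$. Thus for large $j$ there are local diffeomorphisms $\phi_j:K\to L_j$ and points $o_j\to o$ such that $\phi_j(o_j)=x_j$ and $\phi_j\to\iota$ in $C^\infty$.

The functions $u\circ\phi_j$ are uniformly bounded in every $C^k$-norm. Exhausting $\widetilde L$ by such domains, we see that every subsequence has a further subsequence converging in $C^\infty_{\rm loc}(\widetilde L)$. The pullbacks by $\phi_j$ of the complex structure, of $\omega$ and of $F$ converge to their pullbacks by $\iota$. Hence the limit is a $C^\infty$-bounded solution of the same equation on $\widetilde L$. The corresponding form is semipositive with positive determinant, so it is positive. By the uniqueness in Theorem \ref{chengyau}, the limit is $u\circ\iota$. Therefore $u$ and its leafwise derivatives at $x_j$ converge to those at $x$.
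\end{proof}

\begin{proof}[Proof of the holomorphicity in Theorem \ref{holomorphic}]
Let $g$ be given by Proposition \ref{leafmetric} and put $e=\tr_g\eta\geq0$. By Lemma \ref{siegel}, $e$ is locally the energy density of a holomorphic map from a leaf to a K\"ahler manifold of nonpositive bisectional curvature. The Chern--Lu formula \cite{Lu} gives
\[\tr_g(\ddb e)\geq\langle\Ric(g),\eta\rangle_g\geq|\eta|_g^2-\varepsilon e\geq\frac{e^2}{m}-\varepsilon e\]
on each leaf. The function $e$ is continuous on $X$, so it attains its maximum, and at that point the left side is nonpositive. Hence $e\leq m\varepsilon$ everywhere, and along the leaves
\begin{equation}\label{schwarz}
0\leq\eta\leq m\varepsilon(\omega_L+\ddb u).
\end{equation}

The wedge product of a leafwise form of top degree with $\alpha^r$ is a well defined form of top degree on $X$. We claim that
\[\int_X\ddb u\wedge\omega^{m-1}\wedge\alpha^r=0.\]
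The expression is linear in $u$, so by a smooth partition of unity we may assume that $u$ has compact support in a foliated chart. There $\alpha^r$ is the pullback of a volume form on the local leaf space, and the integral of $\ddb u\wedge\omega^{m-1}$ over each plaque vanishes by Stokes' theorem. Fubini's theorem gives the claim. Now \eqref{schwarz} implies
\[0\leq\int_X\eta\wedge\omega^{m-1}\wedge\alpha^r\leq m\varepsilon\int_X\omega^m\wedge\alpha^r.\]
Neither integral depends on $\varepsilon$. Thus $\eta\equiv0$, and $\F$ is holomorphic by Lemma \ref{siegel}.
\end{proof}

\section{Compactness of the leaves}

By Lemma \ref{siegel}, the foliation $\F$ is now Riemannian. In addition, the closed form $\omega^m$ restricts to a volume form on each leaf. We show that these two properties suffice for compactness. The first part of the proof is the usual approach to Riemannian foliations on simply connected manifolds (cf.\ \cite{Ghys}, \cite{Mol}). The use of the transgression is adapted from Blanchard \cite{Bla}.

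\begin{proposition}\label{compact}
Let $\F$ be a Riemannian foliation of dimension $p$ on a compact simply connected manifold $M$. Suppose that a closed $p$-form $\chi$ on $M$ restricts to a volume form on each leaf. Then all leaves are compact and have finite holonomy.
\end{proposition}

\begin{proof}
Replacing $M$ by $M\times S^3$, with leaves $L\times\{\mathrm{pt}\}$, we may assume that the codimension $q$ is at least $3$. The bundle of oriented orthonormal normal frames has fibre $SO(q)$, so its fundamental group is finite. Let $P$ be its universal covering. Then $P$ is compact, and the lifted foliation on $P$ is transversely parallelizable. Its leaves cover the holonomy coverings of the leaves of $\F$, so it suffices to show that they are compact. We still write $\chi$ for the pullback of $\chi$ to $P$.

Let $P\to W$, $N$ and $\mathfrak g$ be as in Theorem \ref{molino}, and put $k=\dim\mathfrak g$. We must show $k=0$. By the homotopy exact sequence, $W$ is simply connected and $\pi_1(N)$ is a quotient of $\pi_2(W)$, hence abelian. The monodromy has dense image, so $\mathfrak g$ is abelian. The foliation on $N$ is therefore defined by closed, pointwise independent $1$-forms $\theta_1,\dots,\theta_k$. Put $e_i=[\theta_i]$ and $c=[\chi|_N]$ in $H^*(N,\R)$. Since $\theta_1\wedge\dots\wedge\theta_k\wedge\chi$ is a volume form on $N$, the class $e_1\cdots e_kc$ is a basis of $H^{p+k}(N,\R)$.

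Consider the Serre spectral sequence $E_2^{i,j}=H^i(W,\R)\otimes H^j(N,\R)$. The differential $d_2:H^1(N,\R)\to H^2(W,\R)$ is injective because $H^1(P,\R)=0$, and $d_2c=0$ because $c$ comes from $P$. For any $a\in H^1(N,\R)$ we have $ae_1\cdots e_kc=0$ for degree reasons. Applying the derivation $d_2$ gives
\[d_2a\otimes e_1\cdots e_kc+\sum_{i=1}^k(-1)^i\,d_2e_i\otimes ae_1\cdots\widehat{e_i}\cdots e_kc=0\]
in $H^2(W,\R)\otimes H^{p+k}(N,\R)$. So $d_2a$ is a linear combination of the $d_2e_i$, and by injectivity $a$ is a linear combination of the $e_i$. Thus $e_1,\dots,e_k$ is a basis of $H^1(N,\R)$.

If $k>0$, some nonzero linear combination of the $\theta_i$ therefore has integral periods. Integrating it gives a nonconstant smooth map $N\to\R/\mathbb Z$ which is constant on the leaves. This is impossible, as $N$ is the closure of a leaf.
\end{proof}

Applying Proposition \ref{compact} on the universal covering of $X$, with $\chi=\omega^m$, completes the proof of Theorem \ref{holomorphic}.

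\section{Splitting of the Calabi--Yau manifolds}

\subsection{Semipositive forms of constant rank}

We first determine the null foliations. The period argument below is close to the one used by Tosatti and Zhang \cite{TZ} for holomorphic submersions from Calabi--Yau manifolds. Working with the holonomy groupoid allows for multiple leaves.

\begin{proposition}\label{periods}
Let $X$ be a simply connected compact K\"ahler manifold with trivial canonical bundle, and $\alpha$ a smooth closed semipositive $(1,1)$-form of constant rank. Then $V=\ker\alpha$ is parallel for every Ricci-flat K\"ahler metric on $X$.
\end{proposition}

\begin{proof}
We may assume $0<r<n$. By Section \ref{sec-hol} and Proposition \ref{compact}, the foliation is holomorphic and its leaves are compact with finite holonomy. Let $s:\G\to X$ be the proper submersion of Section \ref{riem}. A trivialization of $K_X$ gives $\det V^*\cong\det Q$. Hence by \eqref{groupoid} the relative canonical bundle of $s$ is
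\[K_{\G/X}\cong t^*\det V^*\cong t^*\det Q\cong s^*\det Q.\]
A local holomorphic section $\xi$ of $\det Q$ thus gives a holomorphic family $\theta_\xi$ of holomorphic $m$-forms on the fibres of $s$.

Since $X$ is simply connected, the homology groups $H_m(s^{-1}(x),\mathbb Z)$ form a constant local system. For a section $\delta$ of this system, the period $\int_\delta\theta_\xi$ is a holomorphic function, and it is $\mathcal O_X$-linear in $\xi$. So $\delta$ defines a holomorphic section $\varphi_\delta$ of $\det Q^*\subset\Omega^r_X$. A nonzero holomorphic form $\theta$ of top degree on a compact complex manifold is not exact, because $\int\theta\wedge\bar\theta\neq0$. Therefore $\varphi_\delta\not\equiv0$ for some $\delta$.

By Bochner's principle, $\varphi_\delta$ is parallel for every Ricci-flat K\"ahler metric. In particular it has no zeros, and its kernel $\{v:\iota_v\varphi_\delta=0\}$ is parallel. This kernel is $V$.
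\end{proof}

\begin{corollary}\label{c1}
Let $X$ be a compact K\"ahler manifold with $c_1(X)=0$, and $\alpha$ a smooth closed semipositive $(1,1)$-form of constant rank. Then $c_1(\ker\alpha)=0$.
\end{corollary}

\begin{proof}
The statement can be checked on a finite \'etale covering. By the Beauville--Bogomolov theorem \cite{Bea} we may assume $X=A\times Y$, where $A$ is a torus and $Y=\prod Y_j$ is a product of simply connected Ricci-flat K\"ahler manifolds with irreducible holonomy and trivial canonical bundle. As $H^1(Y,\R)=0$, we can write $[\alpha]=a+b$ with $a\in H^2(A,\R)$ and $b\in H^2(Y,\R)$.

For a class $c$ of degree two, let $\nu(c)$ be the largest $k$ with $c^k\neq0$. If $c$ is represented by a closed semipositive $(1,1)$-form, then $\nu(c)$ is the maximal rank of that form, as one sees by integrating its powers against powers of a K\"ahler form. By the K\"unneth formula, $r=\nu(a)+\nu(b)$.

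At a point $(x,y)$, let $V'$ and $V''$ be the kernels of the restrictions of $\alpha$ to $A\times\{y\}$ and $\{x\}\times Y$. Semipositivity gives $V'\oplus V''\subset V$. On the other hand
\[\dim V'\geq\dim A-\nu(a),\qquad\dim V''\geq\dim Y-\nu(b).\]
The right sides add up to $\dim V$. Hence both are equalities, and $V=V'\oplus V''$.

The translation invariant form representing $a$ is the average of $\alpha|_{A\times\{y\}}$, and it has rank $\nu(a)$. If $v$ is a constant vector field in its kernel, the function $-i\alpha(v,\bar v)$ on $A\times\{y\}$ is nonnegative with mean zero, so $v\in V'$. Comparing dimensions, we see that $V'$ is spanned by such vector fields, and so is trivial.

By Proposition \ref{periods}, $V''$ is parallel on each $\{x\}\times Y$. The tangent spaces of the $Y_j$ are pairwise non-isomorphic irreducible representations of the holonomy group of $Y$. So $V''$ is a sum of some of the $T(Y_j)$, and by continuity this sum does not depend on $x$. Thus $c_1(V)=0$.
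\end{proof}

\subsection{Forms with constant eigenvalues}

We now return to an arbitrary K\"ahler metric. For a complex subbundle $V\subset T(X)$, let $\omega_V$ be the $(1,1)$-form which agrees with $\omega$ on $V$ and has kernel $V^\perp$. For a $(1,1)$-form $\rho$, let $\tr_V\rho$ be the trace with respect to $\omega$ of its restriction to $V$.

\begin{proof}[Proof of Theorem \ref{parallel}]
Let $\gamma$ be closed, with distinct constant eigenvalues $\lambda_1<\dots<\lambda_\ell$. We use induction on $\ell$, the case $\ell=1$ being clear. For $\ell\geq2$ put $\alpha=\gamma-\lambda_1\omega$, $V=\ker\alpha$ and $H=V^\perp$. By Theorem \ref{holomorphic} and Corollary \ref{c1}, $V$ is holomorphic and $c_1(V)=0$.

Give $V$ and $Q\cong H$ the metrics induced by $\omega$, and let $\rho_V$, $\rho_Q$ be the curvature forms of their determinants. Let $\sigma$ be the second fundamental form of $V$. It is the $(1,0)$-form with values in $\mathrm{Hom}(V,H)$ for which $\sigma_\xi v$ is the $H$-component of $\nabla_\xi v$. Choose unitary bases $(v_i)$ of $V$ and $(h_a)$ of $H$ at a point, and denote by $R$ the curvature tensor of $\omega$. The curvature formulas for subbundles and quotient bundles give
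\[
\begin{aligned}
\tr_H\rho_V&=\sum_{a,i}R(h_a,\bar h_a,v_i,\bar v_i)-\sum_a|\sigma_{h_a}|^2,\\
\tr_V\rho_Q&=\sum_{a,i}R(v_i,\bar v_i,h_a,\bar h_a)+\sum_i|\sigma_{v_i}|^2.
\end{aligned}
\]
The two curvature sums are equal because $\omega$ is K\"ahler.

Since the eigenvalues of $\alpha$ are constant, the metrics induced on $\det Q$ by $\omega$ and by $\alpha$ differ by a constant factor. By Lemma \ref{siegel}, $\rho_Q$ is therefore locally pulled back from the leaf space, and $\tr_V\rho_Q=0$. Subtracting the two formulas, we obtain
\begin{equation}\label{sigma}
|\sigma|^2=-\tr_H\rho_V=\tr_V\rho_V-\tr_\omega\rho_V.
\end{equation}

Constancy of the eigenvalues also gives $\omega^n=C\,\omega^m\wedge\alpha^r$ for a constant $C>0$. Hence
\[(\tr_V\rho_V)\,\omega^n=mC\,\rho_V\wedge\omega^{m-1}\wedge\alpha^r,\qquad(\tr_\omega\rho_V)\,\omega^n=n\,\rho_V\wedge\omega^{n-1}.\]
The form $\rho_V$ is exact, so both expressions have integral zero. By \eqref{sigma}, $\sigma\equiv0$. As $V$ is holomorphic, this means that $V$ is parallel, and then so is $\omega_V$. The closed form $\gamma+(\lambda_2-\lambda_1)\omega_V$ has $\ell-1$ distinct constant eigenvalues. It is parallel by induction, and hence $\gamma$ is parallel.
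\end{proof}

\subsection{Classification of the linear metrics}

\begin{lemma}\label{derham}
Let $(X,\omega)$ be a simply connected compact K\"ahler manifold. All harmonic $(1,1)$-forms are parallel if and only if $(X,\omega)$ is a product of K\"ahler manifolds with $h^{1,1}=1$.
\end{lemma}

\begin{proof}
By de Rham's theorem, $(X,\omega)$ is a product of irreducible K\"ahler manifolds $(X_j,\omega_j)$. A harmonic form on $X_j$ pulls back to a harmonic form on $X$. A parallel real $(1,1)$-form on $X_j$ has parallel eigenspaces, so it is a multiple of $\omega_j$. This proves one direction. Conversely, on a product of simply connected K\"ahler manifolds with $h^{1,1}=1$, the harmonic $(1,1)$-forms are spanned by the K\"ahler forms of the factors.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Parallel forms have constant eigenvalues. So by Remark \ref{constant} and Theorem \ref{parallel}, $\omega$ is linear if and only if all harmonic $(1,1)$-forms are parallel. Now apply Lemma \ref{derham}.
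\end{proof}

\begin{proof}[Proof of Corollary \ref{collinear}]
Suppose that a two-dimensional space $E$ contains $n+1$ pairwise non-proportional elements of $\widetilde{\mathcal K}_\mu$, and let $\omega,\gamma$ be two of them. The map $\beta\mapsto\beta^n/\mu$ is a homogeneous polynomial of degree $n$ on $E$ with values in $C^\infty(X,\R)$. Modulo constant functions it vanishes on $n+1$ distinct lines, hence identically. So $\gamma$ has constant eigenvalues with respect to $\omega$, and it is parallel by Theorem \ref{parallel}. Since $\gamma$ is not a multiple of $\omega$, its eigenspaces give a nontrivial de Rham decomposition of $(X,\omega)$ into K\"ahler factors, contrary to the assumption on $X$.
\end{proof}

\section{Geometrically formal K\"ahler metrics: an application}

For geometrically formal metrics we can apply Theorem \ref{holomorphic} to both $V$ and $V^\perp$, so the condition $c_1(V)=0$ is not needed. The closedness of $\omega_V$ below is part of Nagy's spectral decomposition \cite{Nagy}.

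\begin{proof}[Proof of Theorem \ref{formal}]
A geometrically formal metric is linear, so any $\gamma\in\mathcal H^{1,1}(\omega)$ has constant eigenvalues. Let $\lambda_1<\dots<\lambda_\ell$ be the distinct ones. We again use induction on $\ell$. For $\ell\geq2$, put $\alpha=\gamma-\lambda_1\omega$ and $V=\ker\alpha$. The form $\alpha^r\wedge\omega^{m-1}$ is harmonic. Diagonalizing $\alpha$ shows that its Hodge dual is a positive constant multiple of $\omega_V$. Thus $\omega_V$ is harmonic, and in particular it is a closed semipositive form of constant rank with kernel $V^\perp$.

By Theorem \ref{holomorphic}, both $V$ and $V^\perp$ are holomorphic. The Chern connection of $T(X)$, which is the Levi-Civita connection, preserves the summands of an orthogonal holomorphic decomposition. So $\omega_V$ is parallel. The harmonic form $\gamma+(\lambda_2-\lambda_1)\omega_V$ is parallel by induction, and hence so is $\gamma$. The last assertion follows from Lemma \ref{derham}.
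\end{proof}

\begin{thebibliography}{ADM01}

\bibitem[ADM01]{ADM} V.~Apostolov, T.~Dr\u aghici and A.~Moroianu, \emph{A splitting theorem for K\"ahler manifolds whose Ricci tensors have constant eigenvalues}, Internat. J. Math. \textbf{12} (2001), 769--789.

\bibitem[BB79]{BB} E.~Bedford and D.~Burns, \emph{Holomorphic mapping of annuli in $\C^n$ and the associated extremal function}, Ann. Scuola Norm. Sup. Pisa Cl. Sci. (4) \textbf{6} (1979), 381--414.

\bibitem[Bea83]{Bea} A.~Beauville, \emph{Vari\'et\'es k\"ahleriennes dont la premi\`ere classe de Chern est nulle}, J. Differential Geom. \textbf{18} (1983), 755--782.

\bibitem[BK77]{BK} E.~Bedford and M.~Kalka, \emph{Foliations and complex Monge--Amp\`ere equations}, Comm. Pure Appl. Math. \textbf{30} (1977), 543--571.

\bibitem[Bla56]{Bla} A.~Blanchard, \emph{Sur les vari\'et\'es analytiques complexes}, Ann. Sci. \'Ecole Norm. Sup. (3) \textbf{73} (1956), 157--202.

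\bibitem[Bur82]{Bur} D.~Burns, \emph{Curvatures of Monge--Amp\`ere foliations and parabolic manifolds}, Ann. of Math. (2) \textbf{115} (1982), 349--373.

\bibitem[CY80]{CY} S.-Y.~Cheng and S.-T.~Yau, \emph{On the existence of a complete K\"ahler metric on non-compact complex manifolds and the regularity of Fefferman's equation}, Comm. Pure Appl. Math. \textbf{33} (1980), 507--544.

\bibitem[DPS93]{DPS} J.-P.~Demailly, T.~Peternell and M.~Schneider, \emph{K\"ahler manifolds with numerically effective Ricci class}, Compositio Math. \textbf{89} (1993), 217--240.

\bibitem[Geo26]{BC} \emph{Geometric Bott--Chern formality and geometrically formal K\"ahler metrics}, preprint, arXiv:2612.38634.

\bibitem[Ghy84]{Ghys} \'E.~Ghys, \emph{Feuilletages riemanniens sur les vari\'et\'es simplement connexes}, Ann. Inst. Fourier \textbf{34} (1984), no.~4, 203--223.

\bibitem[Huy01]{Huy} D.~Huybrechts, \emph{Products of harmonic forms and rational curves}, Doc. Math. \textbf{6} (2001), 227--239. Numbering as in arXiv:math/0003202.

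\bibitem[Kot01]{Kot} D.~Kotschick, \emph{On products of harmonic forms}, Duke Math. J. \textbf{107} (2001), 521--531.

\bibitem[Lu68]{Lu} Y.-C.~Lu, \emph{Holomorphic mappings of complex manifolds}, J. Differential Geom. \textbf{2} (1968), 299--312.

\bibitem[MM03]{MM} I.~Moerdijk and J.~Mr\v cun, \emph{Introduction to foliations and Lie groupoids}, Cambridge Stud. Adv. Math. 91, Cambridge University Press, 2003.

\bibitem[Mol88]{Mol} P.~Molino, \emph{Riemannian foliations}, Progr. Math. 73, Birkh\"auser, 1988.

\bibitem[Nag06]{Nagy} P.-A.~Nagy, \emph{On length and product of harmonic forms in K\"ahler geometry}, Math. Z. \textbf{254} (2006), 199--218.

\bibitem[Sek87]{Sek} K.~Sekigawa, \emph{On some compact Einstein almost K\"ahler manifolds}, J. Math. Soc. Japan \textbf{39} (1987), 677--684.

\bibitem[TZ14]{TZ} V.~Tosatti and Y.~Zhang, \emph{Triviality of fibered Calabi--Yau manifolds without singular fibers}, Math. Res. Lett. \textbf{21} (2014), 905--918.

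\bibitem[Win83]{Win} H.~E.~Winkelnkemper, \emph{The graph of a foliation}, Ann. Global Anal. Geom. \textbf{1} (1983), no.~3, 51--75.

\bibitem[WY20]{WY} D.~Wu and S.-T.~Yau, \emph{Invariant metrics on negatively pinched complete K\"ahler manifolds}, J. Amer. Math. Soc. \textbf{33} (2020), 103--133.

\bibitem[Yau78]{Yau} S.-T.~Yau, \emph{On the Ricci curvature of a compact K\"ahler manifold and the complex Monge--Amp\`ere equation, I}, Comm. Pure Appl. Math. \textbf{31} (1978), 339--411.

\end{thebibliography}
\end{document}
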